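\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ends}{Ends}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\QCoh}{\mathbf{QCoh}}
\newcommand{\Mod}{G\text{-}\mathbf{Mod}}
\newcommand{\Hol}{G\text{-}\mathbf{Mod}^{\mathrm{gfg}}}
\newcommand{\cO}{\mathcal O}
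\newcommand{\bO}{\mathbb O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ov}[1]{\overline{#1}}

\title{The local information of equivariant sheaves and the ends of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herrad\'on Cueto showed that, on a reduced curve with an action of a virtually cyclic group, a generically finitely generated equivariant sheaf is glued from its formal local type at a point and its restriction to the complement of the orbit. We prove this for every group and every curve. For a finitely generated group, the local type is a module over the completed local ring with one lattice for each end of the group relative to the stabilizer.

We then remove the hypotheses on the dimension and on the sheaf: with a more general local type, gluing holds for all equivariant quasicoherent sheaves on any Noetherian scheme. We determine the orbits along which lattices still suffice. They include all orbits of virtually cyclic groups on quasiprojective varieties in characteristic zero.

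Finally, we solve the inverse problem along free orbits of finitely generated groups on smooth curves over an algebraically closed field: every choice of lattices at the ends comes from a global sheaf.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a group $G$ act on a curve $C$. A compatible system of linear equations $y(gz)=A_g(z)y(z)$, one for each $g\in G$, is encoded by a $G$-equivariant quasicoherent sheaf on $C$. Our subject is the information that such a sheaf carries near a point $p$.

Herrad\'on Cueto answered this question for difference equations on the affine line \cite{H1}, and then for virtually cyclic groups acting on reduced curves \cite[Theorem 1]{H2}. Along an infinite orbit, his local type is the formal stalk at $p$ with one or two distinguished lattices, obtained by iterating an element of infinite order. The introduction of \cite{H2} leaves other groups aside, singling out $\Z^r$ acting by translations, and suggests that they should resemble the case of higher dimension. Here we treat all groups and all dimensions.

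We begin with curves. A curve is a Noetherian scheme whose irreducible components have dimension one; it need not be reduced. Let $p\in C$ be a closed point with stabilizer $H$ and completed local ring $(R,\m)$, and put $C^*=C\setminus Gp$. We write $\Hol(C)$ and $\Hol(C^*)$ for the categories of equivariant sheaves whose generic stalks are finitely generated.

A \textbf{lattice} in an $R$-module $N$ is a finitely generated submodule $\Lambda$ without nonzero $\m$-power torsion. It is \textbf{full} if $N/\Lambda$ is $\m$-power torsion. A property holds for \textbf{almost all} $g\in G$ if it holds outside finitely many cosets $Hg$. Given $M\in\Hol(C)$, choose a coherent subsheaf $L$ with the same generic stalks, and set
\[
N=R\otimes M_p,\qquad \lambda(g)=R\otimes (gL)_p\subseteq N .
\]
Then $\lambda(g)$ is a full lattice for almost all $g$, and for each $s\in G$ we have $\lambda(gs)=\lambda(g)$ for almost all $g$. The local type $M|_{U_p}$ is the $H$-equivariant module $N$ together with $\lambda$, up to changes on finitely many cosets. Abstract pairs of this kind form a category $\Hol(U_p)$ (Definition~\ref{def:lattice}). Those for which $N$ is a module on the punctured formal neighborhood form a category $\Hol(U_p^*)$. There is a square of restrictions
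\begin{equation}\label{eq:introSquare}
\begin{tikzcd}[column sep=3em, ampersand replacement=\&]
\Hol(C)\arrow[r,"j^*"]\arrow[d,"|_{U_p}"] \& \Hol(C^*)\arrow[d,"|_{U_p}"]\\
\Hol(U_p)\arrow[r,"j^*"] \& \Hol(U_p^*).
\end{tikzcd}
\end{equation}

\begin{THEOREM}\label{thm:curves}
For every group $G$ acting on a curve $C$ and every closed point $p$, the square \eqref{eq:introSquare} is cartesian, that is, it induces an equivalence
\[
\Hol(C)\simeq \Hol(U_p)\times_{\Hol(U_p^*)}\Hol(C^*).
\]
If $G$ is finitely generated, an object of $\Hol(U_p)$ is an $H$-equivariant $R$-module $N$ together with an $H$-equivariant, uniformly locally constant map
\[
\Ends(G,H)\longrightarrow\{\text{full lattices in }N\}.
\]
Morphisms are the equivariant linear maps that respect the lattice at each end.
\end{THEOREM}

Here $\Ends(G,H)$ is the space of filtered ends of the pair, recalled in Section~\ref{sec:ends}. It is empty if the orbit is finite, and it is the usual space of ends of $G$ if $H$ is finite. Thus the two lattices of \cite{H1,H2} are attached to the two ends of $\Z$. Along a free orbit, $\Z^r$ needs a single lattice when $r\geq2$, while a nonabelian free group needs a family of lattices indexed by a Cantor set. Theorem~\ref{thm:curves} also corrects one of the three cases in \cite{H2}: a stabilizer that exchanges the two ends need not preserve either lattice (Example~\ref{ex:dihedral}).

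The hypotheses on the dimension and on the generic stalks can be removed as well. To do so, we replace $\lambda$ by a module of germs at infinity of functions $G\to N$ (Definition~\ref{def:localType}). The resulting category $\Mod(U_p)$ still depends only on $G$, $H$ and the action of $H$ on $R$. We call a local type \textbf{finite} if this module of germs is finitely generated. These are exactly the local types given by a function $\lambda$ with values in lattices, not necessarily full (Proposition~\ref{prop:finite}).

\begin{THEOREM}\label{thm:general}
Let $G$ be any group acting on a Noetherian scheme $X$, let $p$ be a closed point, and put $X^*=X\setminus Gp$.
\begin{enumerate}
\item For the categories of all equivariant quasicoherent sheaves, restriction is an equivalence
\[
\Mod(X)\simeq\Mod(U_p)\times_{\Mod(U_p^*)}\Mod(X^*).
\]
\item Suppose $Gp$ is infinite, and let $\eta_1,\dots,\eta_m$ be the generic points of its closure. The following are equivalent.
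\begin{enumerate}
\item Every equivariant sheaf with finitely generated stalks at the $\eta_i$ has a finite local type.
\item The orbit is \textbf{critically dense} in its closure: a closed set containing none of the $\eta_i$ contains only finitely many points of $Gp$.
\end{enumerate}
\item Infinite orbits satisfy these conditions if $X$ is quasiprojective over a field $k$ of characteristic zero and $G$ is a virtually cyclic group acting over $k$.
\end{enumerate}
\end{THEOREM}

So in characteristic zero the description by two lattices survives in every dimension for the groups of \cite{H2}. Part (3) rests on the dynamical Mordell--Lang theorem of Bell, Ghioca and Tucker \cite{BGT}. We prove Theorem~\ref{thm:general} in a form that allows nonclosed points, such as the generic point of a divisor.

One would also like to know that the local category is no larger than necessary. The following result says that all of its objects occur.

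\begin{THEOREM}\label{thm:realization}
Let $C$ be a smooth connected curve over an algebraically closed field $k$, and let $G$ be an infinite finitely generated group acting on $C$ over $k$. Suppose that either
\begin{enumerate}
\item[(a)] the stabilizer of $p$ is trivial, or
\item[(b)] the stabilizer of $p$ is finite, and $G$ is virtually free and acts faithfully.
\end{enumerate}
Then $|_{U_p}\colon\Hol(C)\to\Hol(U_p)$ is essentially surjective.
\end{THEOREM}

Case (b) includes the infinite dihedral groups of elliptic difference equations with nontorsion step. Finiteness of the stabilizer alone is not enough (Example~\ref{ex:heisenberg}).

\subsection{Relation to earlier work}

The closest results are those of \cite{H1,H2}. From them we take the idea of recording the translates of a coherent subsheaf, and that of constructing the glued sheaf as an equalizer. For a finite orbit, Theorem~\ref{thm:general}(1) is the usual formal gluing, as in \cite{BL}. For an infinite orbit we use a restricted product of formal stalks, an idea that comes from the ad\`eles; compare Groechenig's descent theorem for perfect complexes \cite{Gr}.

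Almost invariance was used by Cantat and Cornulier to regularize birational actions \cite{CdC}, and one-endedness was used by Chung and Jiang to trivialize cocycles over shifts \cite{CJ}. Corollary~\ref{cor:oneEnd} is in the same spirit. The proof of Theorem~\ref{thm:realization} uses the almost stability theorem of Dicks and Dunwoody \cite{DD}. The term ``critically dense'' is taken from noncommutative geometry, see \cite{KRS}.

\subsection{Structure of the paper}

Section~\ref{sec:notation} sets up sheaves on the complement of an orbit and reviews ends. Section~\ref{sec:local} defines the general local type and proves the gluing theorem. Section~\ref{sec:finite} describes finite local types and deduces Theorems~\ref{thm:curves} and~\ref{thm:general}. Theorem~\ref{thm:realization} is proved in Section~\ref{sec:realization}. In Section~\ref{sec:examples} we work out virtually cyclic groups, free abelian groups and some extension classes.

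\section{Definitions and notation}\label{sec:notation}

\subsection{Equivariant sheaves}

Throughout, $X$ is a Noetherian scheme and $G$ is a discrete group acting on it, not necessarily faithfully. An equivariant sheaf is a quasicoherent sheaf $M$ with semilinear bijections $g\colon M(V)\to M(gV)$, for $g\in G$ and $V$ open, compatible with restriction and with the group law.

We use the following standard facts. A quasicoherent sheaf on $X$ is the directed union of its coherent subsheaves. Sections over an open set commute with filtered colimits. An extension of quasicoherent sheaves is quasicoherent.

For $x\in X$, let $R_x$ be the completed local ring, and write $\wh M_x=R_x\otimes_{\cO_{X,x}}M_x$. The maximal ideal of any of the rings $R_x$ is denoted by $\m$. For an $R_x$-module $N$, let $\Gamma_\m N$ be its $\m$-power torsion, and let $N^*$ be its module of sections over $\Spec R_x\setminus\{\m\}$. There is an exact sequence
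\[
0\to\Gamma_\m N\to N\to N^*\to H^1_\m(N)\to0,
\]
whose outer terms are $\m$-power torsion. We call $N$ \textbf{punctured} if $N\to N^*$ is bijective. The module $N^*$ is always punctured. If $R_x$ is a discrete valuation ring with fraction field $K_x$, then $N^*=K_x\otimes N$.

\subsection{Sheaves on the complement of a set of points}

The complement of an infinite orbit is usually not open, so we use localization in the sense of \cite{Ga}. Let $Y\subseteq X$ be closed under generization. Let $\QCoh(Y)$ be the full subcategory of those $M\in\QCoh(X)$ for which $M(V)\to M(V\cap U)$ is bijective whenever $V$ and $U$ are open and $U\supseteq Y$. For any $M\in \QCoh(X)$, put
\[
Q_YM=\varinjlim_{U\supseteq Y}j_{U*}(M|_U),
\]
where $j_U\colon U\to X$ runs over the open neighborhoods of $Y$.

\begin{lemma}\label{lem:localization}
\leavevmode
\begin{enumerate}
\item $Q_YM$ lies in $\QCoh(Y)$, and $M\to Q_YM$ is bijective on the stalks at points of $Y$.
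\item A morphism in $\QCoh(Y)$ that is bijective on the stalks at points of $Y$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $(Q_YM)(V)=\varinjlim_U M(V\cap U)$.

For (2), consider a section of a sheaf over $V$ whose germs vanish on $V\cap Y$. The generic points of the closure of its support lie in the support, hence outside $Y$. So the whole closure misses $Y$, and the section vanishes on $V\cap U$ for some open $U\supseteq Y$.

Let $f\colon M\to M'$ be as in (2). Applying this observation to sections of the kernel shows that $f$ is injective. Applying it to the cokernel shows that each $s\in M'(V)$ has a preimage in $M(V\cap U)=M(V)$ for some $U\supseteq Y$.
\end{proof}

If $Y$ is $G$-stable, $\Mod(Y)$ denotes the category of equivariant sheaves that lie in $\QCoh(Y)$, and $Q_Y$ preserves equivariant structures. For $Y=C\setminus Gp$ on a curve, this is the category used in \cite{H2}.

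\subsection{Ends}\label{sec:ends}

We recall the filtered ends of a pair of groups, see \cite{KR} and \cite[Chapter 14]{Ge}. Let $H$ be a subgroup of $G$. A subset of $G$ is \textbf{small} if it is contained in finitely many cosets $Hg$, and \textbf{large} otherwise. Thus ``almost all $g$'' means all $g$ outside a small set.

Suppose $G$ has a finite symmetric generating set $S$. View $G$ as a graph with edges $\{g,gs\}$ for $s\in S$, on which $H$ acts from the left. For a nonempty finite union $A$ of cosets $Hg$, let $\pi(A)$ be the $H$-set of large connected components of $G\setminus A$. Then
\[
\Ends(G,H)=\varprojlim_A\pi(A).
\]
A function on $\Ends(G,H)$ is \textbf{uniformly locally constant} if it factors through some $\pi(A)$. If $H$ is finite, the sets $\pi(A)$ are finite, and this just means locally constant.

\begin{lemma}\label{lem:ends}
The components of $G\setminus A$ form finitely many $H$-orbits. Almost every $g$ lies in a large component. The map $\Ends(G,H)\to\pi(A)$ is surjective.
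\end{lemma}

\begin{proof}
Every component meets $AS$, which is a finite union of cosets. This gives the first assertion. It follows that the union of the small components is small, which is the second. Therefore, for $A\subseteq A'$, each large component of $G\setminus A$ contains a large component of $G\setminus A'$. The inverse system thus has surjective transition maps, and it has a cofinal sequence because $G$ is countable.
\end{proof}

\section{The local type}\label{sec:local}

\subsection{Notation}

Fix a $G$-stable subset $Y\subseteq X$ that is closed under generization, and a $G$-stable set $\Omega\subseteq Y$ of points that are closed in $Y$. Put $Y^*=Y\setminus\Omega$. This set is closed under generization, and it contains all proper generizations of the points of $\Omega$. We write $j^*=Q_{Y^*}$.

The main case is $Y=X$ and $\Omega=Gp$, with $p$ a closed point. If $p$ is not closed, we can still take $\Omega=Gp$, and let $Y$ be the complement of the proper specializations of the points of $Gp$. This $Y$ contains $Gp$, since the points of an orbit have the same height.

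An \textbf{equivariant family} $N=(N_x)_{x\in\Omega}$ consists of $R_x$-modules $N_x$ and semilinear bijections $g\colon N_x\to N_{gx}$ compatible with the group law. For $\Omega=Gp$, this is the same as a single $\St_p$-equivariant $R_p$-module. For any family of modules, equivariant or not, put
\[
N_\infty=\prod_{x\in\Omega}N_x\Big/\bigoplus_{x\in\Omega}N_x .
\]
This is a module over $\bO=\prod_{x\in\Omega}R_x$, and the functor $N\mapsto N_\infty$ is exact. If $n=(n_x)$ is indexed by a subset of $\Omega$, then $[n]\in N_\infty$ denotes the class of its extension by zero. The phrase ``almost all $x$'' means all but finitely many $x\in\Omega$.

\subsection{Definitions}

\begin{definition}\label{def:localType}
A \textbf{local type} is a pair $(N,B)$, where $N$ is an equivariant family and $B\subseteq N_\infty$ is a $G$-stable $\bO$-submodule such that
\[
B\cap(\Gamma_\m N)_\infty=0 .
\]
A morphism $(N,B)\to(N',B')$ is an equivariant family of linear maps that carries $B$ into $B'$. We denote this category by $\Mod(U_\Omega)$. The objects in which every $N_x$ is punctured form the full subcategory $\Mod(U_\Omega^*)$. For $\Omega=Gp$ we write $U_p$ in place of $U_\Omega$.

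The functor $j^*\colon\Mod(U_\Omega)\to\Mod(U_\Omega^*)$ sends $(N,B)$ to the family $N^*=(N_x^*)$ with the image of $B$.
\end{definition}

The kernel of $N_\infty\to (N^*)_\infty$ is $(\Gamma_\m N)_\infty$. So the displayed condition says exactly that $B$ maps isomorphically onto its image in $(N^*)_\infty$.

\begin{definition}\label{def:restriction}
For $M\in\QCoh(X)$, let $\wh M$ be the family $(\wh M_x)_{x\in\Omega}$, and put
\[
B(M)=\bigcup_{L}\wh L_\infty\subseteq\wh M_\infty,
\]
where $L$ runs over all coherent subsheaves of $M$. If $M$ is equivariant, its local type is $M|_{U_\Omega}=(\wh M,B(M))$.
\end{definition}

Proposition~\ref{prop:B} below shows that this is indeed a local type, and that the following square commutes up to natural isomorphism.
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=3em, ampersand replacement=\&]
\Mod(Y)\arrow[r,"j^*"]\arrow[d,"|_{U_\Omega}"] \& \Mod(Y^*)\arrow[d,"|_{U_\Omega}"]\\
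\Mod(U_\Omega)\arrow[r,"j^*"] \& \Mod(U_\Omega^*)
\end{tikzcd}
\end{equation}

\begin{theorem}\label{thm:gluing}
The square \eqref{eq:square} is cartesian. That is, restriction is an equivalence $\Phi$ from $\Mod(Y)$ to the category of triples $((N,B),F,\varphi)$, where $(N,B)\in\Mod(U_\Omega)$, $F\in\Mod(Y^*)$, and $\varphi\colon j^*(N,B)\to F|_{U_\Omega}$ is an isomorphism.
\end{theorem}

\begin{remark}
Suppose $X$ has finite dimension $d$, and let $Z$ be any $G$-stable union of closed subsets. For instance, $Z$ may be the union of the translates of a divisor, which are allowed to cross. Let $Y_i$ consist of $X\setminus Z$ and the points of height at most $i$. Then $Y_{-1}=X\setminus Z$ and $Y_d=X$, and the points of $Y_i\setminus Y_{i-1}$ are closed in $Y_i$. So at most $d+1$ applications of Theorem~\ref{thm:gluing} recover $\Mod(X)$ from $\Mod(X\setminus Z)$ and local types.
\end{remark}

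\subsection{Proof of the gluing theorem}

For $s\in M(V)$, we write $\wh s=(\wh s_x)_{x\in\Omega\cap V}$ for the family of its images in the modules $\wh M_x$.

\begin{proposition}\label{prop:B}
\leavevmode
\begin{enumerate}
\item $B(M)$ is generated over $\bO$ by the classes $[\wh s\,]$ of the local sections of $M$.
\item The functor $B$ is exact on $\QCoh(X)$ and commutes with direct sums.
\item If the stalks of $M$ vanish on $Y^*$, then $B(M)=0$.
\item If $M$ is equivariant, then $M|_{U_\Omega}$ is a local type, and $j^*(M|_{U_\Omega})\cong(j^*M)|_{U_\Omega}$ naturally in $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every local section belongs to a coherent subsheaf, so its class is in $B(M)$. Conversely, let $L\subseteq M$ be coherent. Cover $X$ by finitely many affine open sets $V_i$, and partition $\Omega$ into subsets $\Omega_i\subseteq V_i$. A finite generating set of $L(V_i)$ generates $\prod_{x\in\Omega_i}\wh L_x$ over $\prod_{x\in\Omega_i}R_x$. The indicator functions of the $\Omega_i$ lie in $\bO$, so the claim follows.

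(2) Since $R_x$ is flat over $\cO_{X,x}$, the functor $L\mapsto\wh L_\infty$ is exact. Let $0\to M'\to M\to M''\to0$ be exact. As $L$ runs over the coherent subsheaves of $M$, the sheaves $L\cap M'$ and $L/(L\cap M')$ are cofinal among the coherent subsheaves of $M'$ and $M''$. Taking the colimit over $L$ proves exactness. The assertion on sums holds because a coherent subsheaf of a direct sum lies in a finite subsum.

(3) Let $L\subseteq M$ be coherent. A point of $\Omega$ in the support of $L$ is a generic point of that support, because its proper generizations lie in $Y^*$. There are finitely many such points, so $\wh L_\infty=0$.

(4) Let $x\in\Omega$. The complement of $\ov{\{x\}}$ is an open neighborhood of $Y^*$. Hence every small enough open $U\supseteq Y^*$ meets $\Spec\cO_{X,x}$ exactly in the punctured spectrum. By flat base change, $\wh{(j^*M)}_x=(\wh M_x)^*$.

The kernel and cokernel of $M\to j^*M$ have zero stalks on $Y^*$. By (2) and (3), the map $B(M)\to B(j^*M)$ is bijective. Thus $B(M)$ injects into $(\wh M^*)_\infty$, with image $B(j^*M)$. Finally, $B(M)$ is $G$-stable because $G$ permutes the coherent subsheaves of $M$.
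\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Take a triple $((N,B),F,\varphi)$. Write $\varphi_x$ also for the composite $N_x\to N_x^*\cong\wh F_x$. Its kernel $T_x=\Gamma_\m N_x$ and its cokernel $T'_x$ are $\m$-power torsion. The maps $\varphi_x$ induce a bijection $B\to B(F)$. For $V\subseteq X$ open, define
\[
M(V)=\Big\{(f,n)\in F(V)\times\prod_{x\in\Omega\cap V}N_x\ :\ \varphi_x(n_x)=\wh f_x\text{ for all }x\in\Omega\cap V,\ \ [n]\in B\Big\}.
\]
The condition $[n]\in B$ is preserved by restriction, since $B$ is stable under the idempotents of $\bO$. For the same reason it can be checked on a finite open cover, and every open cover has a finite subcover. So $M$ is a sheaf of $\cO_X$-modules. It carries an action of $G$, and $M(V)=M(V\cap U)$ for every open $U\supseteq Y$.

\emph{The sheaf $M$ is quasicoherent.} Put $\mathcal T(V)=\bigoplus_{x\in\Omega\cap V}T_x$, and define $\mathcal T'$ in the same way. These sheaves are quasicoherent, being direct sums of pushforwards from the schemes $\Spec\cO_{X,x}$. Their stalks vanish on $Y^*$, and their stalks at $x\in\Omega$ are $T_x$ and $T'_x$. We claim that there is an exact sequence
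\begin{equation}\label{eq:fourTerm}
0\to\mathcal T\to M\to F\to\mathcal T' .
\end{equation}
If $(0,n)\in M(V)$, then $[n]\in B\cap(\Gamma_\m N)_\infty=0$. So the kernel of $M\to F$ is $\mathcal T$. Now let $f\in F(V)$. Since $B\to B(F)$ is onto, there is $n\in\prod_{x\in\Omega\cap V}N_x$ with $[n]\in B$ and $\varphi_x(n_x)=\wh f_x$ for almost all $x\in \Omega\cap V$. Thus the image of $f$ in $\prod T'_x$ has finite support, which defines the last map. If this image is zero, we can change finitely many $n_x$ so that $(f,n)\in M(V)$. The converse is clear. This proves \eqref{eq:fourTerm}.

Hence $M$ is an extension of quasicoherent sheaves. We obtain a functor $\Psi$ from triples to $\Mod(Y)$, sending the given triple to $M$.

\emph{The composite $\Phi\Psi$.} By \eqref{eq:fourTerm} and Lemma~\ref{lem:localization}, the projection $M\to F$ induces an isomorphism $j^*M\cong F$. The projections $(f,n)\mapsto n_x$ induce $R_x$-linear maps $\epsilon_x\colon\wh M_x\to N_x$, and $\varphi_x\epsilon_x$ is the map induced by $M\to F$. Tensoring with $R_x$ does not change an $\m$-power torsion module. So \eqref{eq:fourTerm} gives an exact sequence
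\[
0\to T_x\to\wh M_x\to\wh F_x\to T'_x .
\]
Comparing it with $0\to T_x\to N_x\to\wh F_x\to T'_x$ shows that $\epsilon_x$ is bijective.

By Proposition~\ref{prop:B}(1), $\epsilon$ maps $B(M)$ into $B$. Both $B(M)$ and $B$ map bijectively onto $B(F)$, so $\epsilon(B(M))=B$. All these maps are equivariant and natural. Therefore $\Phi\Psi\cong\mathrm{Id}$.

\emph{The composite $\Psi\Phi$.} For any $M\in\Mod(Y)$, define a natural equivariant map $u\colon M\to\Psi\Phi M$ by $s\mapsto(j^*s,\wh s\,)$. The composite of $\Phi(u)$ with the isomorphism $\Phi\Psi\Phi M\cong\Phi M$ just constructed is the identity. So $\Phi(u)$ is invertible. It follows that $u$ is bijective on the stalks at points of $Y^*$, and also at points of $\Omega$ by the faithful flatness of $R_x$. By Lemma~\ref{lem:localization}, $u$ is an isomorphism.
\end{proof}

\section{Lattices and ends}

From now on $\Omega=Gp$ is a single orbit, $H=\St_p$ and $R=R_p$. We use the letter $N$ both for an equivariant family and for its member $N_p$.

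\subsection{Finite local types}\label{sec:finite}

A local type $(N,B)$ is \textbf{finite} if $B$ is finitely generated over $\bO$.

\begin{definition}\label{def:lattice}
Let $N$ be an $H$-equivariant $R$-module. A \textbf{lattice function} is a map $\lambda$ from $G$ to the set of submodules of $N$ such that:
\begin{enumerate}
\item $\lambda(hg)=h\lambda(g)$ for all $h\in H$ and $g\in G$;
\item there is an $r$ such that, for almost all $g$, $\lambda(g)$ is a lattice generated by $r$ elements;
\item for each $s\in G$, we have $\lambda(gs)=\lambda(g)$ for almost all $g$.
\end{enumerate}
We identify lattice functions that agree for almost all $g$. A morphism $(N,\lambda)\to(N',\lambda')$ is an $H$-equivariant linear map $f$ with $f(\lambda(g))\subseteq\lambda'(g)$ for almost all $g$.

On a curve, $\Hol(U_p)$ is the category of pairs $(N,\lambda)$ for which $\lambda(g)$ is full for almost all $g$. The pairs with $N$ punctured form $\Hol(U_p^*)$.
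\end{definition}

We state the three results of this section before proving them.

\begin{proposition}\label{prop:finite}
\leavevmode
\begin{enumerate}
\item The category of finite local types is equivalent to the category of pairs $(N,\lambda)$. The functor $j^*$ sends $(N,\lambda)$ to $N^*$ with the images of the $\lambda(g)$.
\item If $G$ is finitely generated, lattice functions correspond to $H$-equivariant uniformly locally constant maps from $\Ends(G,H)$ to the set of lattices in $N$. The condition on a morphism becomes $f(\lambda(\xi))\subseteq\lambda'(\xi)$ for every end $\xi$. Almost all $\lambda(g)$ are full if and only if all $\lambda(\xi)$ are full.
\end{enumerate}
\end{proposition}

For the next two statements, assume that $\Omega$ is infinite, and let $\eta_1,\dots,\eta_m$ be the generic points of its closure. They are generizations of points of $\Omega$. Since $G$ permutes them, none of them lies in $\Omega$. So they lie in $Y^*$.

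\begin{proposition}\label{prop:critical}
The orbit $\Omega$ is critically dense in its closure if and only if every $M\in\Mod(Y)$ with finitely generated stalks at the $\eta_i$ has a finite local type. In that case the lattice function of $M$ is
\[
\lambda(g)=\wh{(gL)}_p,
\]
for any coherent $L\subseteq M$ with $L_{\eta_i}=M_{\eta_i}$ for all $i$.
\end{proposition}

\begin{proposition}\label{prop:whenCritical}
The orbit $\Omega$ is critically dense in its closure in each of the following cases.
\begin{enumerate}
\item The point $p$ has height one.
\item $X$ is quasiprojective over a field $k$ of characteristic zero, and $G$ is virtually cyclic and acts over $k$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
(1) Let $\Lambda$ and $\Lambda'$ be families of submodules of the $N_x$. Then
\begin{equation}\label{eq:inclusion}
\Lambda_\infty\subseteq\Lambda'_\infty\quad\Longleftrightarrow\quad\Lambda_x\subseteq\Lambda'_x\text{ for almost all }x .
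\end{equation}
Indeed, if the inclusion fails at infinitely many $x$, a choice of $n_x\in\Lambda_x\setminus\Lambda'_x$ at those points gives an element of $\Lambda_\infty\setminus\Lambda'_\infty$. The other implication is clear.

If $B$ is generated by $[n^1],\dots,[n^r]$, then $B=\Lambda_\infty$ with $\Lambda_x=\sum_iR_xn^i_x$. Conversely, if almost all $\Lambda_x$ are generated by $r$ elements, then so is $\Lambda_\infty$.

Families $\Lambda$ correspond bijectively to functions satisfying condition (1) of Definition~\ref{def:lattice}, through
\begin{equation}\label{eq:dictionary}
\lambda(g)=g\Lambda_{g^{-1}p}.
\end{equation}
The point $g^{-1}p$ corresponds to the coset $Hg$, so the two meanings of ``almost all'' agree. The translate $s\Lambda=(s\Lambda_{s^{-1}x})_x$ corresponds to $g\mapsto\lambda(gs)$. By \eqref{eq:inclusion}, $\Lambda_\infty$ is therefore $G$-stable if and only if condition (3) holds.

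We have $\Lambda_\infty\cap(\Gamma_\m N)_\infty=(\Gamma_\m\Lambda)_\infty$. This vanishes if and only if $\Gamma_\m\Lambda_x=0$ for almost all $x$. So finite local types correspond to lattice functions. The assertions on morphisms and on $j^*$ follow from \eqref{eq:inclusion} and the equality $f(\Lambda_\infty)=(f\Lambda)_\infty$.

(2) Given $\lambda$, choose $A$ as in Section~\ref{sec:ends} so that, for $g\notin A$, the module $\lambda(g)$ is a lattice and $\lambda(gs)=\lambda(g)$ for all $s\in S$. Then $\lambda$ is constant on each component of $G\setminus A$. It thus defines an $H$-equivariant function on $\pi(A)$.

Conversely, take an $H$-equivariant map from $\pi(A)$ to lattices. Let $\lambda(g)$ be its value on the component of $g$ if $g$ lies in a large component, and zero otherwise. Condition (2) holds by Lemma~\ref{lem:ends}. Condition (3) holds for $s\in S$, and hence for all $s$, since right translates of small sets are small.

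Finally, consider a property of $g$ that depends only on its component in $G\setminus A$. By Lemma~\ref{lem:ends}, it holds for almost all $g$ if and only if it holds on every large component, that is, at every end. Apply this to the properties $\lambda(g)=\lambda'(g)$ and $f(\lambda(g))\subseteq\lambda'(g)$, and to the fullness of $\lambda(g)$. This shows that the correspondence is bijective, and proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Assume critical density, and let $M$ and $L$ be as in the statement. If $L\subseteq L'\subseteq M$ with $L'$ coherent, the support of $L'/L$ is closed and contains no $\eta_i$. It therefore meets $\Omega$ in a finite set, so $\wh{L'}_\infty=\wh L_\infty$. Hence $B(M)=\wh L_\infty$. This module is finitely generated, since the stalks of $L$ have a bounded number of generators. The formula for $\lambda$ is \eqref{eq:dictionary}.

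Conversely, let $Z$ be a reduced closed subscheme that contains no $\eta_i$ and infinitely many points of $\Omega$. The equivariant sheaf $M=Q_Y\big(\bigoplus_{g\in G}\cO_{gZ}\big)$ has zero stalks at the $\eta_i$. By Proposition~\ref{prop:B},
\[
B(M)=\bigoplus_{g\in G}B(\cO_{gZ}).
\]
This is an infinite direct sum of nonzero modules, so it is not finitely generated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:whenCritical}]
Let $Z$ be a closed set with $Z\cap\Omega$ infinite. We must show that $Z$ contains some $\eta_i$.

(1) Some irreducible component of $\ov{Z\cap\Omega}$ contains infinitely many points of $\Omega$. Its generic point is a proper generization of a point of height one, so it has height zero. Since it lies in $\ov\Omega$, it is one of the $\eta_i$.

(2) We use \cite[Theorem 1.3]{BGT}: for an \'etale endomorphism $\tau$ of a complex quasiprojective variety, a point $q$ and a subvariety $Z$, the set $\{n\geq0:\tau^nq\in Z\}$ is the union of a finite set and finitely many infinite arithmetic progressions. The same conclusion holds for a $k$-automorphism $\tau$ of $X$ and any point $q$ of the scheme $X$. Indeed, $X$, $\tau$, $Z$ and the canonical $k(q)$-valued point are defined over a finitely generated subfield of the residue field $k(q)$, and this subfield embeds in $\CC$.

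Let $\tau$ generate a subgroup of finite index in $G$. Then $\Omega$ is a finite union of $\tau$-orbits. After possibly inverting $\tau$, we find $q\in\Omega$ and $b\geq1$ with $\tau^{bn}q\in Z$ for all $n\geq0$. Let $Z'\subseteq Z\cap\ov\Omega$ be the closure of these points. We have $\tau^bZ'\subseteq Z'$. The descending chain $\tau^{bn}Z'$ stabilizes, so $\tau^bZ'=Z'$.

Thus $Z'$ contains the orbit of $q$ under the finite index subgroup $\langle\tau^b\rangle$. Hence finitely many translates of $Z'$ cover $\ov\Omega$, and one of them contains $\eta_1$. As $G$ permutes the $\eta_i$, the set $Z'$ contains one of them.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:curves} and~\ref{thm:general}]
Theorem~\ref{thm:general} is the case $Y=X$ of Theorem~\ref{thm:gluing} and Propositions~\ref{prop:critical} and~\ref{prop:whenCritical}.

Now let $X=C$ be a curve. The local type of a generically finitely generated sheaf lies in $\Hol(U_p)$. For a finite orbit this is vacuous. For an infinite orbit, apply Propositions~\ref{prop:critical} and~\ref{prop:whenCritical}(1), choosing $L$ so that $M/L$ has zero generic stalks.

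A sheaf $M$ is generically finitely generated if and only if $j^*M$ is. A local type is finite if and only if its image under $j^*$ is, since $j^*$ does not change the module $B$. A lattice in $N$ is full if and only if its image in $N^*$ is, since $N\to N^*$ has torsion kernel and cokernel. So the equivalence of Theorem~\ref{thm:gluing} restricts to the equivalence of Theorem~\ref{thm:curves}. The description by ends is Proposition~\ref{prop:finite}(2).
\end{proof}

\begin{remark}\label{rem:higher}
The same argument applies to any infinite orbit that is critically dense in its closure. The square \eqref{eq:square} remains cartesian if its top row is restricted to sheaves with finitely generated stalks at the $\eta_i$, and its bottom row to pairs $(N,\lambda)$.
\end{remark}

\subsection{Sheaves with a prescribed local type}\label{sec:realization}

The plan for Theorem~\ref{thm:realization} is as follows. A lattice function gives an action of $G$ on a tree, with formal transition matrices along the edges. We approximate these by rational matrices. Since a tree has no cycles, the new matrices have no relations to satisfy other than equivariance.

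All $G$-trees are oriented, and $G$ preserves the orientation. Two functions are \textbf{almost equal} if they differ on a finite set.

\begin{theorem}[{Dicks--Dunwoody, \cite[Theorem III.8.5]{DD}}]\label{thm:AST}
Let $E$ be a $G$-set with finite stabilizers and let $D$ be a nonempty set with trivial action. Every $G$-stable almost equality class of functions $E\to D$ is the vertex set of a $G$-tree with finite edge stabilizers.
\end{theorem}

The approximation must not create new singularities anywhere on an infinite orbit. The next lemma provides this. We write $K_y$ for the fraction field of $R_y$.

\begin{lemma}\label{lem:approximation}
Let $D$ be a smooth connected curve over an algebraically closed field $k$. Let $\Sigma\subseteq D(k)$ be nonempty, and suppose that for each $u\in k(D)$ the finite values of $u$ on $\Sigma$ lie in a finitely generated subfield of $k$. Let $\Sigma_0\subseteq\Sigma$ be finite, and for $y\in\Sigma_0$ let $\mathcal U_y\subseteq\GL_n(K_y)$ be a nonempty open set for the valuation topology. Then there is $a\in\GL_n(k(D))$ with
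\[
a\in\mathcal U_y\quad(y\in\Sigma_0),\qquad a\in\GL_n(R_y)\quad(y\in\Sigma\setminus\Sigma_0).
\]
\end{lemma}

\begin{proof}
Over any finitely generated subfield, $k$ has algebraic elements of arbitrarily large degree. If $D$ is projective, a nonconstant function takes every value in $k$, so $\Sigma\neq D(k)$. Removing a point outside $\Sigma$, we may assume that $D$ is affine.

Suppose first that each $\mathcal U_y$ contains a matrix $b_y\in\Mat_n(R_y)$. Choose $r$ with $b_y+\m^r\Mat_n(R_y)\subseteq\mathcal U_y$ for all $y\in\Sigma_0$. By the Chinese remainder theorem, there is $a_0\in\Mat_n(\cO(D))$ congruent to $b_y$ modulo $\m^r$ at each $y\in\Sigma_0$. Let $u_1,u_2$ generate the ideal of the Dedekind domain $\cO(D)$ consisting of the functions that vanish to order at least $r$ on $\Sigma_0$.

Let $k_1$ be a finitely generated subfield containing the values on $\Sigma$ of $u_1$, $u_2$ and the entries of $a_0$. Choose $t_1\in k$ of degree greater than $n$ over $k_1$, and $t_2\in k$ of degree greater than $n$ over $k_1(t_1)$. Put
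\[
a=a_0+(t_1u_1+t_2u_2)\,\mathrm{Id}.
\]
Then $a\in\mathcal U_y$ for $y\in\Sigma_0$. For $y\in\Sigma\setminus\Sigma_0$, the values $u_1(y),u_2(y)\in k_1$ are not both zero. So $t_1u_1(y)+t_2u_2(y)$ has degree greater than $n$ over $k_1$, and it cannot be an eigenvalue of $-a_0(y)\in\Mat_n(k_1)$. Hence $a\in\GL_n(R_y)$.

In general, apply the case just treated with $n=1$. It gives $f\in k(D)^\times$ that is a unit on $\Sigma\setminus\Sigma_0$ and vanishes to any prescribed order on $\Sigma_0$. If this order is large, each $f\mathcal U_y$ meets $\Mat_n(R_y)$. Take $a$ for the sets $f\mathcal U_y$. Then $f^{-1}a$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Let $(N,\lambda)\in\Hol(U_p)$. By Theorem~\ref{thm:curves}, it suffices to find an object of $\Hol(C^*)$ whose local type is $j^*(N,\lambda)$. Put $W_x=N_x^*$ for $x\in\Omega$. These are $K_x$-vector spaces of the same finite dimension $n$, and we may assume $n>0$. By \eqref{eq:dictionary}, $\lambda$ is represented by a family of full lattices $\Lambda_x\subseteq W_x$. Let $\mathcal L$ be the $G$-set of all families of full lattices that agree with $\Lambda$ for almost all $x$. Note that $G$ acts faithfully on $C$ in both cases.

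\emph{Step 1: a tree.} We claim that there is a $G$-tree $\Theta$ with the following properties.
\begin{itemize}
\item There are finitely many orbits of edges, and the edge stabilizers are finite.
\item There is a $G$-map $v\mapsto(\Lambda_{v,x})_x$ from the vertices to $\mathcal L$.
\item For each vertex $v$, the group $\St_v\cap\St_x$ is trivial for almost all $x\in\Omega$.
\end{itemize}

In case (a), formula \eqref{eq:dictionary} identifies $\mathcal L$ with a $G$-stable almost equality class of functions on $G$, where $G$ acts by right translation. By Theorem~\ref{thm:AST}, $\mathcal L$ is the vertex set of a $G$-tree with finite edge stabilizers. Join one vertex to its translates by the finitely many generators of $G$. The union of the $G$-translates of these paths is a subtree, and we take it as $\Theta$.

In case (b), a finitely generated virtually free group acts on a tree with finite stabilizers and finite quotient \cite{KPS}. Take this tree as $\Theta$. For $v$ in a set of orbit representatives, the family $\sum_{g\in\St_v}g\Lambda$ lies in $\mathcal L$ and is fixed by $\St_v$. These families define the $G$-map. The last property holds because each nontrivial element of the finite group $\St_v$ has finitely many fixed points on $C$.

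\emph{Step 2: formal transition matrices.} For all vertices $v$ and all $x\in\Omega$, we choose linear isomorphisms $\beta_{v,x}\colon K_x^n\to W_x$ such that
\[
g\circ\beta_{v,x}=\beta_{gv,gx}\circ g,\qquad\text{and}\qquad\beta_{v,x}(R_x^n)=\Lambda_{v,x}\ \text{ whenever }\St_v\cap\St_x=1 .
\]
Here $g\colon K_x^n\to K_{gx}^n$ acts on coordinates. It is enough to make the choice for one pair $(v,x)$ in each $G$-orbit, compatibly with its stabilizer. If the stabilizer is trivial, take a basis of $\Lambda_{v,x}$. Otherwise it is a finite group acting faithfully on $K_x$, and Galois descent gives a basis of $W_x$ consisting of invariant vectors.

For an edge $e$ from $v$ to $v'$, put
\[
b_{e,x}=\beta_{v,x}^{-1}\beta_{v',x}\in\GL_n(K_x).
\]
Then $b_{ge,gx}=g(b_{e,x})$. For each $e$, we have $b_{e,x}\in\GL_n(R_x)$ for almost all $x$. So the pairs $(e,x)$ for which this fails form finitely many $G$-orbits. As $H$ is finite, $b_{e,p}\in\GL_n(R)$ for all but finitely many edges $e$.

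The finite group $H$ fixes a vertex $v_0$. Choose a finite $H$-stable subtree $\Theta_0$ that contains $v_0$ and all edges with $b_{e,p}\notin\GL_n(R)$.

Given matrices $a_e\in\GL_n(K_p)$ indexed by the edges, let $P_v$ be the ordered product of the $a_e^{\pm1}$ along the path from $v_0$ to $v$. The exponent is $-1$ for edges traversed backwards. For the choice $a_e=b_{e,p}$, this product is $\beta_{v_0,p}^{-1}\beta_{v,p}$. Since $\GL_n(R)$ is open, there are neighborhoods $\mathcal U_e$ of $b_{e,p}$, for the edges of $\Theta_0$, such that the conditions
\begin{equation}\label{eq:conditions}
a_e\in\mathcal U_e\quad(e\in\Theta_0),\qquad a_e\in\GL_n(R)\quad(e\notin\Theta_0)
\end{equation}
imply
\begin{equation}\label{eq:sameLattices}
\beta_{v_0,p}(P_vR^n)=\beta_{v,p}(R^n)
\end{equation}
for the finitely many vertices $v$ of $\Theta_0$. They then imply \eqref{eq:sameLattices} for every vertex. Indeed, a path from $v_0$ that leaves $\Theta_0$ does not return, and outside $\Theta_0$ both $a_e$ and $b_{e,p}$ preserve $R^n$.

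\emph{Step 3: rational transition matrices.} We construct $a_e\in\GL_n(k(C))$ with $a_{ge}=g(a_e)$ whose images in $\GL_n(K_p)$ satisfy \eqref{eq:conditions}. Fix a representative $e$ of an orbit of edges. Let $D=C/\St_e$, and let $\Sigma\subseteq D(k)$ be the image of $\Omega$.

The hypothesis of Lemma~\ref{lem:approximation} holds. Indeed, $C$, $p$, the generators of $G$ and any given rational function are defined over a common finitely generated field, and all points of $\Omega$ are rational over that field.

If $x\in\Omega$ lies over $y\in\Sigma$, then $K_y$ is the fixed field of $\St_e\cap\St_x$ in $K_x$. By equivariance, the matrices $b_{e,x}$ for $x$ over $y$ all come from a single matrix $b_{e,y}\in\GL_n(K_y)$.

Only finitely many $g$ satisfy $ge\in\Theta_0$. Let $\Sigma_0$ consist of the images of the points $g^{-1}p$ for these $g$. Because $\Theta_0$ is $H$-stable, for any $g\in G$ the point $g^{-1}p$ lies over $\Sigma_0$ if and only if $ge\in\Theta_0$.

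By Lemma~\ref{lem:approximation}, there is $a_e\in\GL_n(k(D))$ that is as close as we wish to $b_{e,y}$ for $y\in\Sigma_0$, and lies in $\GL_n(R_y)$ for $y\in\Sigma\setminus\Sigma_0$. It is fixed by $\St_e$, so we may define $a_{ge}=g(a_e)$. The expansion of $a_{ge}$ at $p$ is the image under $g$ of the expansion of $a_e$ at $g^{-1}p$. Hence \eqref{eq:conditions} holds for all edges in the orbit of $e$.

\emph{Step 4: the sheaf.} Put
\[
V=\Big\{(w_v)\in\prod_{v}k(C)^n\ :\ w_v=a_ew_{v'}\text{ for every edge $e$ from $v$ to }v'\Big\}.
\]
Since $\Theta$ is a tree, $w\mapsto w_{v_0}$ is an isomorphism $V\cong k(C)^n$, and $w_{v_0}=P_vw_v$. The formula $(gw)_{gv}=g(w_v)$ defines a semilinear action of $G$ on $V$. As a constant sheaf, $V$ is an object of $\Hol(C^*)$.

Let $L_v\subseteq V$ be the coherent subsheaf of those $w$ for which $w_v$ is regular. Then $gL_v=L_{gv}$. So the lattice function of $V$ is $g\mapsto\wh{(L_{gv_0})}_p$.

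The isomorphism $K_p\otimes V\to W_p$ given by $w\mapsto\beta_{v_0,p}(w_{v_0})$ is $H$-equivariant, because $H$ fixes $v_0$. By \eqref{eq:sameLattices}, it carries $\wh{(L_{gv_0})}_p$ to $\beta_{gv_0,p}(R^n)$. For almost all $g$, the pair $(gv_0,p)$ has trivial stabilizer and
\[
\beta_{gv_0,p}(R^n)=\Lambda_{gv_0,p}=g\Lambda_{v_0,g^{-1}p}=g\Lambda_{g^{-1}p}.
\]
Therefore $V|_{U_p}\cong j^*(N,\lambda)$.
\end{proof}

\section{Examples}\label{sec:examples}

We first compare Theorem~\ref{thm:curves} with the three cases of \cite[\S3.2]{H2}. Let $\tau$ generate an infinite cyclic normal subgroup of finite index in $G$. If the orbit of $p$ is finite, there are no ends, and a local type is just an $H$-equivariant module. This is case (iii) there.

Otherwise $H$ is finite and there are two ends. The corresponding lattices are
\[
M^l=\wh{(\tau^nL)}_p,\qquad M^r=\wh{(\tau^{-n}L)}_p\qquad(n\gg0).
\]
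An element of $H$ that commutes with $\tau$ preserves both, which gives case (i). An element that conjugates $\tau$ to $\tau^{-1}$ exchanges them. If $H$ contains such an element, which is case (ii), the data amount to the single lattice $M^l$, stable under the centralizer of $\tau$ in $H$. In \cite{H2} this lattice is asserted to be stable under all of $H$. The next example shows that this has to be weakened as we have just described.

\begin{example}\label{ex:dihedral}
Let the infinite dihedral group act on $\A^1_{\CC}$ by $\sigma_1(z)=-z$ and $\sigma(z)=1-z$. Put $\tau=\sigma\sigma_1$, so that $\tau(z)=z+1$. The stabilizer of $p=0$ is $\{1,\sigma_1\}$. Define semilinear involutions of $M=\CC(z)^2$ by
\[
(\sigma_1w)(z)=\begin{pmatrix}0&1\\1&0\end{pmatrix}w(-z),\qquad
(\sigma w)(z)=\begin{pmatrix}z/(1-z)&0\\0&1\end{pmatrix}w(1-z).
\]
Let $L=\CC[z]^2$. Then $\tau L=\sigma L$ differs from $L$ only at $0$ and $1$. So $\wh{(\tau^nL)}_0=zR\oplus R$ for all $n\geq1$. The involution $\sigma_1$ sends this lattice to $R\oplus zR$.
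\end{example}

\begin{example}\label{ex:Zr}
Let $G=\Z^r$, and let $p$ be a point of height one on a Noetherian scheme. Choose generators of $G$ that include generators of $H$. Each coset of $H$ is then connected in the Cayley graph. So $\Ends(G,H)$ is the space of ends of $G/H$, and $H$ acts trivially on it.

By Remark~\ref{rem:higher}, the local type of a generically finitely generated sheaf is an $H$-equivariant $R$-module with $H$-stable lattices. There are none if $G/H$ is finite, two if $G/H$ has rank one, and one if $G/H$ has rank at least two.
\end{example}

When there is only one end, the singularities of an equation can be removed.

\begin{corollary}\label{cor:oneEnd}
Let a finitely generated group $G$ act on a curve $C$, and suppose that $(G,\St_x)$ has exactly one end for every closed point $x$. Then every $M\in\Hol(C)$ has a unique $G$-stable coherent subsheaf $E$ with the same generic stalks.

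If $C$ is regular and connected, taking the generic stalk is an equivalence from equivariant vector bundles to finite-dimensional semilinear representations of $G$ over the function field.
\end{corollary}

By Example~\ref{ex:Zr}, this applies to $\Z^r$ acting on $\A^1$, on $\A^1\setminus0$ or on an elliptic curve, by translations that generate a group of rank at least two. These are the actions singled out in \cite{H2}.

\begin{proof}
Choose a coherent $L\subseteq M$ with the same generic stalks. For each generator $s$, the sheaves $sL$ and $L$ differ at finitely many points. So the family $(\wh L_x)$ is equivariant outside finitely many orbits.

Along each remaining orbit, the lattice function is represented by a constant, which is a full lattice preserved by the stabilizer. By \eqref{eq:dictionary}, there is an equivariant family of full lattices $\Lambda_x$ along that orbit, with $\Lambda_x=\wh L_x$ for almost all $x$.

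We now modify $L$ at the finitely many exceptional points. Choose coherent sheaves $L'\subseteq L\subseteq L''$ in $M$, with $L''/L'$ of finite length and $\wh{L'}_x\subseteq\Lambda_x\subseteq\wh{L''}_x$ at these points. A subsheaf of $L''/L'$ is the same as a choice of submodule in each formal stalk. So there is a coherent $E$ whose formal stalks are $\Lambda_x$ at the exceptional points and $\wh L_x$ at the other closed points. It is $G$-stable because its formal stalks form an equivariant family.

The hypothesis excludes finite orbits of closed points, so an equivariant sheaf of finite length is zero. If $E'\subseteq M$ is any $G$-stable coherent subsheaf, this applies to $(E+E')/E$, and shows that $E'\subseteq E$. Hence $E$ is unique and functorial in $M$. If $C$ is regular, the same observation applies to the torsion of $E$, so $E$ is locally free. Taking $M$ to be the constant sheaf attached to a semilinear representation gives the inverse to the generic stalk.
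\end{proof}

The ends can be seen already in the simplest extension group.

\begin{example}
In the setting of Theorem~\ref{thm:realization}(a), let $\delta=\bigoplus_{x\in Gp}k_x$ be the equivariant sum of skyscraper sheaves. By Theorem~\ref{thm:curves}, an extension of $\cO_C$ by $\delta$ amounts to an extension $0\to k\to N\to R\to0$, together with a locally constant choice, at each end, of a lattice mapping isomorphically onto $R$. Such a lattice is a splitting, and the splittings form a torsor under $k$. We obtain a bijection
\[
\Ext^1_{\Mod(C)}(\cO_C,\delta)\cong\frac{\{\text{locally constant functions }\Ends(G,1)\to k\}}{\{\text{constant functions}\}}.
\]
The right side is zero for $\Z^2$, one-dimensional for $\Z$, and infinite-dimensional for a nonabelian free group.
\end{example}

Finally, Theorem~\ref{thm:realization} does not extend to all actions with finite stabilizer.

\begin{example}\label{ex:heisenberg}
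Let $G$ be the quotient of the integer Heisenberg group with generators $a,b,c$, where $c$ is central of order two and $ab=cba$. Let $a$ and $b$ act on $\A^1_{\CC}$ as the translations by $1$ and $i$, and let $c$ act trivially. Then $H=\{1,c\}$. Consider the local type $N=R$, with $c$ acting as $-1$ and $\lambda$ constantly equal to $R$.

A sheaf with this local type would have a generic stalk $\CC(z)w$ on which $c$ acts as $-1$. Write $aw=f_1w$ and $bw=f_2w$. The relation $ab=cba$ gives
\[
\frac{a(f_2)}{f_2}=-\frac{b(f_1)}{f_1}.
\]
At infinity the left side has value $1$ and the right side has value $-1$. So no such sheaf exists.
\end{example}

\end{document}
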